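\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}

\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\tor}{\mathfrak{t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ty}[1]{\mathrm{#1}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pt}{pt}

\begin{document}

\title[Motives from modules]{When parabolic modules determine the Chow motives of versal flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every decomposition of the Chow motive of a versal flag variety $E/P$ gives a decomposition of the module $\CH_T(G/P)$ over the nil-Hecke algebra. We decide the converse for all split simple groups $G$. It holds for every parabolic subgroup $P$, with integer and with $p$-adic coefficients, unless $G$ is a half-spin group $HSpin_{2n}$ with $n\equiv 2 \bmod 4$ and $n\ge 10$. For each of these groups it fails at the prime $2$. In particular, the converse holds for all simply connected and all adjoint semisimple groups.
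\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Much of what is known about the splitting of quadratic forms, central simple algebras and other torsors is read off from the Chow motives of their flag varieties. The shape of these motives is governed by the $J$-invariant \cite{PSZ} and by Karpenko's theory of upper motives \cite{Ka13}. To find the actual summands, however, one has to know which cycles are rational. For a versal torsor there is no arithmetic input, and one expects the answer to be a piece of representation theory attached to the root datum.

Let $G$ be a split reductive group over a field $F$, let $T\subset B\subset P$ be a split maximal torus, a Borel subgroup and a parabolic subgroup, and let $E$ be a versal $G$-torsor. The equivariant Chow group $\CH_T(G/P)$ is a graded module over the nil-Hecke algebra $D$, called the parabolic module. Calm\`es, Neshitov and Zainoulline \cite{CNZ} attach to each direct summand $U$ of the motive $[E/P]$ a direct summand $\rho(U)$ of this module. Thus the motive is indecomposable whenever the module is, and they apply this to projective spaces and to quadrics of dimensions $4$ and $6$. Their argument rests on an inclusion of endomorphism rings, so it does not tell whether a decomposition of the module comes from the motive. We answer this question.

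By a simple group we mean a split almost simple group of any isogeny type. We call it \emph{anomalous} if it is $HSpin_{2n}$ with $n\equiv 2\bmod 4$ and $n\ge 10$.

\begin{thm}\label{thm:main}
Let $G$ be a simple group over an arbitrary field and let $p$ be a prime.
\begin{enumerate}
\item Take coefficients in $\Z_p$, and assume that $p$ is odd or that $G$ is not anomalous. For indecomposable summands $U$, $U'$ of motives of versal flag varieties of $G$, the module $\rho(U)$ is indecomposable, and $\rho(U)\simeq\rho(U')(j)$ only if $U\simeq U'(j)$. So the complete decompositions of $[E/P]$ and of $\CH_T(G/P)$ agree term by term for every $P$.
\item Take coefficients in $\Z$, and assume that $G$ is not anomalous. Every direct sum decomposition of $\CH_T(G/P)$ is carried by an automorphism of this module to one that comes from $[E/P]$. In particular, the motive is indecomposable if and only if the module is.
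\item Take coefficients in $\Z_2$. Let $G=HSpin_{2n}$ be anomalous and let $P$ be of type $\ty D_{n-4}$. Then $[E/P]$ has an indecomposable summand $U$ for which $\rho(U)$ is decomposable.
\end{enumerate}
\end{thm}

Parts (1) and (2) extend to products of simple groups (Corollary~\ref{cor:prod}). Motivic decompositions of flag varieties with coefficients in $\FF_p$ lift to $\Z_p$, so (1) determines them too. We make no claim about the reduction of the module modulo $p$. For the other reductive groups we obtain a criterion (Theorem~\ref{thm:crit}) but no classification.

For the Borel subgroup, and more generally for special $P$, the comparison of motives with modules is known, because all the relevant Weyl group invariants are then algebraic; see \cite{NPSZ}, \cite[\S5]{PS16} and the introduction of \cite{CNZ}. For general $P$ the module side is studied through moment graphs in \cite{DLZ}, and \cite{PS21} gives another one-sided bound by comodules over $\CH(G)$. For spin groups, invariants of the Weyl group of $P$ are used to compute the index of $E/P$ in \cite{DKM,KM,Ka23}. The difficulty for non-special $P$ is that $\CH(BP)$ is unknown in general and need not surject onto the invariants. The proof below does not compute it.

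First, we show that the only homomorphisms of parabolic modules that may fail to be algebraic are built from multiplications by invariants of Levi subgroups. Working modulo the radical, we reduce the problem to two conditions on those Levi subgroups that occur as anisotropic kernels. Factoring out push-forwards from smaller Levi subgroups is modelled on the Brauer construction in modular representation theory and on the Tate traces of \cite{DQ}.

Second, we give two ways of checking the conditions. One evaluates divided differences at points of the Cartan subalgebra in characteristic $p$ that have non-trivial stabilizers. The other restricts invariants to the centre of the Levi subgroup, where they form a Hopf algebra; this device is borrowed from group cohomology, see \cite{Ku}. Together with Tits' tables they settle all types. The anomalous groups are detected by an invariant quadratic form which is not a combination of Chern classes, a phenomenon familiar from the theory of degree $3$ invariants \cite{MNZ}.

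Section~\ref{sec:mod} describes the homomorphisms of parabolic modules, and Section~\ref{sec:crit} proves the criterion. The two tools are developed in Section~\ref{sec:loc}. They are applied to the exceptional groups in Section~\ref{sec:exc} and to the classical groups in Section~\ref{sec:class}. Section~\ref{sec:anom} treats the anomalous groups and completes the proof of Theorem~\ref{thm:main}. The appendix contains the passage from $p$-adic to integer coefficients.

\section{Motives and parabolic modules}\label{sec:mod}

In this section $G$ is any split reductive group and the coefficient ring is $\Z$ or $\Z_p$. We put the homomorphisms of parabolic modules in a normal form and single out the algebraic ones.

\

\paragraph{\it Invariants.}
Let $\Phi$, $\Pi$ and $W$ be the root system, the simple roots and the Weyl group. A subset $I\subset\Pi$ determines $\Phi_I$, $W_I$, the longest element $w_I\in W_I$, the parabolic subgroup $P_I$, its Levi subgroup $L_I$ and the variety $X_I=G/P_I$. Let $S=\CH_T(\pt)$ be the symmetric algebra of the character lattice $T^*$. Put
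\[
R_I=S^{W_I},\qquad C_I=\operatorname{im}\big(\CH_{L_I}(\pt)\to R_I\big).
\]
The subring $C_I$ contains the Chern classes of the representations of $L_I$. In particular, it coincides with $R_I$ in degrees $\le 1$.

The algebra $D$ is generated by $S$ and the operators $\partial_\alpha=\alpha^{-1}(1-s_\alpha)$, $\alpha\in\Pi$. We write $\partial_w$ for their product along a reduced word of $w$. For $K\subset I$ let $\eta^K_I$ be the product of the roots in $\Phi_I^+\setminus\Phi_K$. The push-forward along $X_K\to X_I$ is, up to sign,
\begin{equation}\label{eq:push}
\partial^K_I=\partial_{w_Iw_K}\colon R_K\to R_I,\qquad \partial_I^Kf=\sum_{u\in W_I/W_K}u\big(f/\eta^K_I\big).
\end{equation}

\paragraph{\it Homomorphisms.}
Let $M_I=\CH_T(X_I)$, with the action of $D$ that comes from the left action of $W$; see \cite[\S\S3, 6]{CNZ}. It is free over $S$ on the Schubert classes $\pm\partial_w[\pt]$, where $w$ runs over the minimal representatives of $W/W_I$. The point class is killed by $\partial_\alpha$ for $\alpha\in I$. Hence $M_I=D/\sum_{\alpha\in I}D\partial_\alpha$, and $\Hom_D(M_I,M_J)=M_J^{W_I}$. By the K\"unneth formula and transposition of correspondences,
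\[
\Ee(J,I):=\Hom_D(M_J,M_I)=\CH_T(X_I\times X_J)^W\simeq M_J^{W_I}.
\]
The last map is restriction to the fibre over the base point of $X_I$. All Hom groups are graded and include all degrees. We denote by $\Cc(J,I)\subset\Ee(J,I)$ the image of $\CH_G(X_I\times X_J)$ and call its elements \emph{algebraic}.

We have $M_I^W=R_I$, the class of $f\in R_I$ taking the value $w(f)$ at the fixed point $wP_I$. So $R_I$ acts on $M_I$ by multiplication, and every element of $\Ee(J,I)$ induces an operator $R_J\to R_I$. The following lemma is an equivariant form of the decompositions of \cite{CGM,Br}.

\begin{lem}\label{lem:mackey}
Let $w$ run over the minimal representatives of $W_I\backslash W/W_J$, and put $K_w=I\cap w(J)$. There are algebraic homomorphisms $M_J\to M_{K_w}$ which induce the operators $\partial_w$, and which we denote by the same symbols, such that every element of $\Ee(J,I)$ is uniquely of the form
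\[
\sum_w\partial^{K_w}_I\circ g_w\circ\partial_w,\qquad g_w\in R_{K_w}.
\]
It is algebraic if and only if $g_w\in C_{K_w}$ for all $w$.
\end{lem}

\begin{proof}
The Schubert variety $\Omega_w\subset X_J$ is stable under $P_{K_w}$. Its class therefore defines an element of $\Cc(J,K_w)$, which acts on $R_J$ by integration over $\Omega_w$, that is, by $\pm\partial_w$.

The $P_I$-orbit of $wP_J$ is an affine bundle over $Y_w=P_I/P_{K_w}$, and $P_I\times^{P_{K_w}}\Omega_w$ is a $P_I$-equivariant correspondence from $Y_w$ to $X_J$ extending this bundle. By the localization sequence these correspondences give a surjection
\[
\bigoplus_w\CH_H(Y_w)\to\CH_H(X_J)
\]
for $H=T$ and for $H=P_I$. For $H=T$ both sides are free of the same rank, so the map is bijective. Taking $W_I$-invariants gives $\Ee(J,I)=\bigoplus_wR_{K_w}$ and the stated formula. The case $H=P_I$ gives the last assertion, since $\CH_G(X_I\times X_J)=\CH_{P_I}(X_J)$ and $\CH_{P_I}(Y_w)=\CH_{L_{K_w}}(\pt)$.
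\end{proof}

\paragraph{\it Versal flags.}
The versal torsor $E$ is the generic fibre of $GL_N\to GL_N/G$. We recall the link between $\Cc$ and motives, which is \cite[Theorem~4.1, Corollary~4.2]{CNZ} in characteristic $0$; compare \cite[Theorem~5.2]{PS16}.

\begin{prop}\label{prop:motives}
Up to isomorphism, the direct sum decompositions of $[E/P_I]$ correspond to the complete systems of orthogonal idempotents of degree $0$ in $\Cc(I,I)$. Two summands of motives of versal flags are isomorphic up to a given shift if and only if the corresponding idempotents are so in $\Cc$.
\end{prop}

\begin{proof}
By homotopy invariance and localization, $\CH_G(X_I\times X_J)$ surjects onto $\CH(E/P_I\times E/P_J)$. So the motivic homomorphisms and $\Cc(J,I)$ have the same image in $\CH(X_I\times X_J)$. In both cases an endomorphism of degree $0$ with zero image is nilpotent. For motives this is Rost nilpotence \cite[\S8]{CGM}, whose proof works with any coefficients. For $\Cc$, such an endomorphism is strictly triangular in the Schubert basis. Idempotents and isomorphisms between them lift along surjections of this kind \cite[\S2]{PSZ}.
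\end{proof}

The module $\rho(U)$ is the image of the idempotent that corresponds to $U$.

\section{Cuspidal subsets and the lifting criterion}\label{sec:crit}

From here to the end of Section~\ref{sec:class} the coefficient ring is $\Z_p$, and $\eps\colon S\to\FF_p$ takes the constant term modulo $p$. The main result of this section is Theorem~\ref{thm:crit}.

\

\paragraph{\it Cuspidal subsets.}

\begin{dfn}
A subset $I\subset\Pi$ is \emph{cuspidal} if $\eps\,\partial^K_I(C_K)=0$ for all $K\subsetneq I$. It satisfies \emph{condition} (A) if $\eps\,\partial^K_I(R_K)=0$ for all $K\subsetneq I$.
\end{dfn}

Condition (A) implies that $I$ is cuspidal. It is enough to check it for $K=I\setminus\{\alpha\}$, and we then speak of (A) \emph{at} $\alpha$. If $I$ is cuspidal and $\{\alpha\}$ is a component of $I$ of type $\ty A_1$, then (A) holds at $\alpha$, because only elements of degree $1$ are involved.

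\begin{lem}\label{lem:cusp}
Let $I$ be cuspidal.
\begin{enumerate}
\item $I$ is the type of the anisotropic kernel in the Tits index of an inner form of $G$.
\item $p$ divides $|W_I:W_K|$ for all $K\subsetneq I$.
\item Let $\alpha$ be an end vertex of a component of $I$ of type $\ty A$, or the first vertex of a component of type $\ty C$. There is no $\lambda\in T^*$ orthogonal to $I\setminus\{\alpha\}$ with $\langle\lambda,\alpha^\vee\rangle$ prime to $p$.
\item The derived group of $L_I$ is not $Spin_{10}$.
\end{enumerate}
\end{lem}

\begin{proof}
Twist $L_I$ by a versal $L_I$-torsor. The degrees of the zero-cycles on its flag variety of type $K$ are the constants in $\partial_I^K(C_K)$. So its derived group is anisotropic, and twisting $G$ by the same torsor gives (1). For (2), use $\eta^K_I\in C_K$ and $\partial^K_I\eta^K_I=|W_I:W_K|$. In (3) the flag variety of $L_I$ defined by $\alpha$ is a projective space, on which a power of $\lambda$ would have degree prime to $p$. In (4) the torsor reduces to the derived group by Hilbert's Theorem~90, and strongly inner forms of type $\ty D_5$ are isotropic (Pfister; see \cite{Ti90} for all characteristics).
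\end{proof}

\paragraph{\it The relative Weyl group.}
Let $I$ be as in Lemma~\ref{lem:cusp}(1), and put $W(I)=\{w\in W\mid w(I)=I\}$. For $\alpha\notin I$ the element $\tau_\alpha=w_{I\cup\{\alpha\}}w_I$ lies in $W(I)$ by \cite{Ti66}. Every element of $W(I)$ is a product of elements $\tau_\alpha$ whose lengths add up \cite{Ho}. Thus the operators $\partial_w$, $w\in W(I)$, are the non-zero products of the operators
\[
\sigma_\alpha=\partial_{\tau_\alpha}=\partial^I_{I\cup\{\alpha\}}\colon R_I\to R_I .
\]
We put
\[
J_I=\{f\in R_I\mid \eps\,\partial_wf=0\text{ for all }w\in W(I)\}.
\]
It contains every subgroup of $R_I$ that is killed by $\eps$ and stable under all $\sigma_\alpha$.

\begin{dfn}
The subset $I$ satisfies \emph{condition} (B) if $R_I=C_I+J_I$.
\end{dfn}

Both conditions are trivial for $I=\emptyset$, and (B) is trivial for $I=\Pi$.

\begin{lem}\label{lem:over}
If $I\cup\{\alpha\}$ satisfies \textup{(A)} for every $\alpha\notin I$, then $I$ satisfies \textup{(B)}.
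\end{lem}

\begin{proof}
We have $\eps\sigma_\alpha=0$ for all $\alpha$, so $J_I$ is the kernel of $\eps$.
\end{proof}

Let $\Ii\subset\Ee(I,I)$ be the ideal spanned by the compositions through modules $M_K$ with $|K|<|I|$. Define $\Ii'\subset\Cc(I,I)$ in the same way, using algebraic homomorphisms.

\begin{lem}\label{lem:simple}
Assume \textup{(A)}. Then $J_I$ is an ideal of $R_I$, and up to shift $N_I=R_I/J_I$ is the only graded simple $\Ee(I,I)$-module killed by $\Ii$. Likewise $N_I'=C_I/(C_I\cap J_I)$ is the only graded simple $\Cc(I,I)$-module killed by $\Ii'$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:mackey},
\[
\Ee(I,I)=\sum_{w\in W(I)}R_I\partial_w+\Ii,\qquad \Ii\cdot R_I\subset\mathfrak n_I:=\sum_{K\subsetneq I}\partial^K_I(R_K).
\]
By (A) we have $\eps(\mathfrak n_I)=0$. So $J_I$ consists of those $f$ with $\eps\phi(f)=0$ for all $\phi\in\Ee(I,I)$. It is therefore the unique maximal graded submodule of $R_I$, and $\Ii$ kills $N_I$.

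Let $N$ be a graded simple module killed by $\Ii$, and let $x\neq0$ be an element of lowest degree. For $w\ne1$ the operator $\partial_w$ lowers the degree, so it kills both $x$ and $1\in R_I$. Given $\phi\in\Ee(I,I)$ and $f\in R_I$, write $\phi\circ f\equiv\sum_w f_w\partial_w\bmod\Ii$. Then $\phi(fx)=f_1x$ and $\phi(f)\equiv f_1\bmod\mathfrak n_I$. Multiplication by an element of $\mathfrak n_I$ lies in $\Ii$, by the projection formula. Hence $f\mapsto fx$ is a homomorphism of modules $R_I\to N$, and $N$ is a shift of $N_I$. The same proof applies to $\Cc$.
\end{proof}

\paragraph{\it The criterion.}

\begin{thm}\label{thm:crit}
For a split reductive group $G$ the following are equivalent.
\begin{enumerate}
\item The map $\rho$ sends indecomposable summands of versal flags to indecomposable modules, and non-isomorphic ones (with any shifts) to non-isomorphic modules.
\item Every cuspidal subset satisfies \textup{(A)} and \textup{(B)}.
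\end{enumerate}
If they hold, every complete system of orthogonal idempotents of degree $0$ in $\Ee(I,I)$ is conjugate to an algebraic one. If $I$ satisfies \textup{(A)} but not \textup{(B)}, then $[E/P_I]$ has an indecomposable summand $U$ with $\rho(U)$ decomposable.
\end{thm}

\begin{proof}
Assume (2). The graded algebra $\Ee=\bigoplus_{I,J}\Ee(J,I)$ is a finite module over the central subring $S^W$. So its quotient by the graded Jacobson radical $\mathfrak r$ is semisimple and finite. We claim that $\Ee=\Cc+\mathfrak r$. By Lemma~\ref{lem:mackey} it is enough to show that multiplication by any $f\in R_I$ lies in the subalgebra $\Cc+\mathfrak r$.

We use induction on $|I|$. By the induction hypothesis and Lemma~\ref{lem:mackey}, all homomorphisms to or from $M_K$ with $|K|<|I|$ lie in $\Cc+\mathfrak r$. Hence so does the ideal $\Ii$. If $I$ is not cuspidal, then $1=\partial^K_Ig$ for some $K\subsetneq I$, so $f\in\Ii$. If $I$ is cuspidal, (B) allows us to assume $f\in J_I$. By Lemma~\ref{lem:simple}, $f$ then acts by zero on every graded simple module of $\Ee(I,I)/\Ii$. Thus $f\in\Ii+\mathfrak r$, and the claim follows.

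Now take a finite direct sum of shifts of modules $M_I$. Let $A$ be its ring of endomorphisms of degree $0$, and let $A'$ be the subring of algebraic ones. These are finite $\Z_p$-algebras, and $A=A'+\operatorname{rad}A$ by the claim. The elements of $A'\cap\operatorname{rad}A$ are topologically nilpotent, so $A'/\operatorname{rad}A'=A/\operatorname{rad}A$. Consequently $A'$ and $A$ have the same complete systems of orthogonal idempotents up to conjugacy, with the same notions of primitivity and of isomorphism. Proposition~\ref{prop:motives} gives (1).

Suppose that $I$ satisfies (A) but not (B). Then $N_I'\subsetneq N_I$. By Lemma~\ref{lem:simple} the $\Cc(I,I)$-module $N_I$ has at least two composition factors, all of them shifts of $N_I'$. Choose a primitive idempotent $\pi$ of degree $0$ in $\Cc(I,I)$ with $\pi N'_I\ne0$. Then $\dim\pi N_I\ge2$. On the other hand, $N_I$ is a simple $\Ee(I,I)$-module whose lowest graded piece is $\FF_p$, so its endomorphism ring is $\FF_p$. A primitive idempotent of degree $0$ in $\Ee(I,I)$ therefore has rank at most $1$ on $N_I$. So $\pi$ is not primitive in $\Ee(I,I)$. This proves the last assertion.

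Finally, assume (1) and suppose that $I$ fails (A). Then $M_I$ is a summand of a shift of $M_K$ for some $K\subsetneq I$. By (1) and the Krull--Schmidt theorem the same holds for the motives. So $1\in\Ii'$, and $I$ is not cuspidal by Lemma~\ref{lem:mackey}. Together with the previous paragraph this gives (2).
\end{proof}

\section{Localized operators}\label{sec:loc}

Here we develop the two tools for checking (A) and (B). Let $\kappa$ be an algebraic closure of $\FF_p$. We view elements of $S$ as functions on $\tor=\Hom(T^*,\kappa)$.

\

\paragraph{\it Points with stabilizers.}
Let $\Theta\subset W_I$ be a $p$-group fixing $t\in\tor$, and let $K\subset I$. Assume that no root of a component of $I$ not contained in $K$ vanishes at $t$. The terms of \eqref{eq:push} take equal values at $t$ along each $\Theta$-orbit, so
\begin{equation}\label{eq:orbit}
(\partial^K_If)(t)=\sum_{u\in(W_I/W_K)^\Theta}u\big(f/\eta_I^K\big)(t).
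\end{equation}
We call $\Theta$ \emph{elliptic} on a component $I_0$ of $I$ if it fixes no non-zero vector in the real span of $I_0$. Then $\Theta$ fixes no coset for $K=I\setminus\{\alpha\}$, $\alpha\in I_0$. Applying \eqref{eq:orbit} to homogeneous $f$ of degree $\deg\eta^K_I$, we obtain the following test.

\begin{lem}\label{lem:test}
Condition \textup{(A)} holds at all vertices of $I_0$ if some $t\in\tor$, at which no root of $\Phi_{I_0}$ vanishes, is fixed by a $p$-subgroup of $W_I$ that is elliptic on $I_0$.
\end{lem}

We may take $t$ in the corresponding space for the derived group $H$ of $L_I$. Let $T_H^*$ be the character lattice of its maximal torus $T\cap H$.

\begin{lem}\label{lem:ell}
Let $w\in W_I$ be of order $p$ and elliptic on all components. If no root lies in $(1-w)T_H^*$, then $I$ satisfies \textup{(A)}. In particular, for $p=2$ every cuspidal $I$ with $-1\in W_I$ satisfies \textup{(A)}.
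\end{lem}

\begin{proof}
The group $T_H^*/(1-w)T_H^*$ is killed by $p$. A general homomorphism $t$ from it to $\kappa$ is fixed by $w$, and no root vanishes at $t$. For $w=-1$, a root in $2T_H^*$ is conjugate to twice the first fundamental weight of a component of type $\ty C_k$, $k\geq 1$. This is excluded by Lemma~\ref{lem:cusp}(3).
\end{proof}

\begin{lem}\label{lem:odd}
Let $p=2$. Condition \textup{(A)} holds if $H=Spin_{2k}$ with $k\ge7$ odd. It also holds for $I$ of type $\ty D_5\ty A_1$ in the adjoint group of type $\ty E_7$.
\end{lem}

\begin{proof}
The cocharacters of $Spin_{2k}$ are the vectors in $\Z^k$ with even sum. So a point $t$ has coordinates $t_i\in\kappa$, subject only to $\sum t_i=0$, and no root vanishes at $t$ if they are distinct. The sign change on a set $A$ of even size moves $t$ by $\sum_{i\in A}t_i$ times the class of the cocharacter $2e_1$. Hence we need $k$ distinct elements with sum zero which are covered by zero-sum subsets of even size. For $k=7$ take $\FF_8\setminus\{0\}$ and the complements of the planes in $\FF_8$. To pass from $k$ to $k+2$, replace one element by three general elements with the same sum.

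In the second case let $\beta$ be the root of $\ty A_1$. The cocharacters of $H$ are the vectors $u+\frac b2\beta^\vee$ with $u\in\Z^5$ and $b\equiv\sum u_i\bmod 2$. The sign change on $A$ moves $t$ by $(\sum_{A}t_i)\beta^\vee$, and $s_\beta$ moves it by $(\sum_{i=1}^5t_i)\beta^\vee$. Take $(t_i)=(0,a,b,c,b+c)$ with $a,b,c$ independent over $\FF_2$. This point is fixed by the sign change on $\{1,3,4,5\}$ and by the product of $s_\beta$ with the sign change on $\{1,2\}$. Now apply Lemma~\ref{lem:test}.
\end{proof}

\paragraph{\it Restriction to the centre.}
Let $I$ satisfy (A). Let $Z$ be the maximal central torus of $L_I$. We denote by a bar the restriction $S\to\Sym(Z^*/p)$, and by $\bar R$, $\bar C$ the images of $R_I$, $C_I$. Call $\alpha\notin I$ \emph{tame} if it is orthogonal to $I$, or if $\bar\beta\neq0$ for all $\beta\in\Phi_{I\cup\{\alpha\}}\setminus\Phi_I$.

\begin{lem}\label{lem:centre}
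\begin{enumerate}
\item The algebra $\bar R$ is generated by elements $\lambda^{p^j}$ with $\lambda\in Z^*/p$.
\item If $\alpha$ is tame, $\sigma_\alpha$ descends to $\bar R$. For $\alpha$ orthogonal to $I$ it acts as the divided difference $\partial_\alpha$ on $\Sym(Z^*/p)$. Otherwise
\[
\overline{\sigma_\alpha f}=(\bar f-\tau_\alpha\bar f)/\bar\eta,\qquad \eta=\eta^I_{I\cup\{\alpha\}}.
\]
\end{enumerate}
In particular, if all $\alpha\notin I$ are tame and $\bar R=\bar C$, then \textup{(B)} holds.
\end{lem}

\begin{proof}
Multiplication $T\times Z\to T$ gives a coaction $S\to S\otimes\Sym(Z^*)$. It commutes with $W_I$ and with $\partial_\beta$, $\beta\in I$, acting on the first factor. So it preserves $R_I$ and $\mathfrak n_I$. Therefore $\bar R$ is a graded Hopf subalgebra of $\Sym(Z^*/p)$. Such a subalgebra is generated by its primitive elements, which gives (1). Applying $\eps$ to the first factor also shows that $\bar{\mathfrak n}_I=0$.

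If $\alpha$ is orthogonal to $I$, then $\sigma_\alpha=\partial_\alpha$ and $\alpha^\vee$ is a cocharacter of $Z$, so (2) is clear. Otherwise, group the terms of \eqref{eq:push} for $\sigma_\alpha f$ by double cosets $W_IwW_I$, with $w$ minimal, and put $K=I\cap w(I)$. We have $w(\eta)=\pm\eta^K_I\eta'$, where $\eta'$ is a $W_K$-invariant product of roots outside $\Phi_I$. The double coset contributes $\pm\partial^K_I(w(f)/\eta')$. For $K\ne I$ this lies in $\mathfrak n_I[\eta^{-1}]$ and restricts to zero. There remain $w=1$ and $w=\tau_\alpha$, which give $\bar f/\bar\eta+\tau_\alpha(\bar f/\bar\eta)$. For $f=1$ the result is zero, so $\tau_\alpha\bar\eta=-\bar\eta$. This proves (2).

If all $\alpha$ are tame, the kernel of $R_I\to\bar R$ is stable under all $\sigma_\alpha$, so it lies in $J_I$.
\end{proof}

\begin{lem}\label{lem:forced}
Let $I$ satisfy \textup{(A)}, let $h>1$ be a power of $p$, and let $\Sigma$ be the set of those $\alpha\in\Pi\setminus I$ that are not orthogonal to $I$. Assume that:
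\begin{enumerate}
\item for $\alpha\in\Sigma$, the set $\Phi^+_{I\cup\{\alpha\}}\setminus\Phi_I$ consists of $h$ roots, all restricting to $\bar\alpha\ne0$;
\item $Z^*/p$ is spanned by central characters of representations of $L_I$ of dimension $1$ or $h$;
\item each element of $Z^*/p$ fixed by all $\tau_\alpha$, $\alpha\in\Sigma$, comes from a character of $L_I$.
\end{enumerate}
Then \textup{(B)} holds.
\end{lem}

\begin{proof}
All $\alpha\notin I$ are tame. Let $\lambda^{p^j}\in\bar R$. If $p^j\ge h$, then $\lambda^{p^j}\in\bar C$ by (2), using top Chern classes. If $p^j<h$, then for $\alpha\in\Sigma$ the polynomial $(\lambda-\tau_\alpha\lambda)^{p^j}$ is divisible by $\bar\alpha^h$, hence is zero. So $\lambda\in\bar C$ by (3). Thus $\bar R=\bar C$.
\end{proof}

\section{Applications to exceptional groups}\label{sec:exc}

In this section we verify (A) and (B) for the exceptional simple groups. Simple roots are numbered as in Bourbaki. By Lemma~\ref{lem:cusp} and the tables of \cite{Ti66}, a non-empty cuspidal subset occurs in the list below. For $\ty G_2$ and $p=3$ we also use that the five-dimensional quadric has degree $2$. By Lemma~\ref{lem:cusp}(3), components of type $\ty A$ occur only if $G$ is adjoint.
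\[
\begin{array}{c|c|c|c}
G&p=2&p=3&p=5\\ \hline
\ty G_2&\ty G_2&&\\
\ty F_4&\ty B_3,\ \ty F_4&\ty F_4&\\
\ty E_6&\ty D_4&2\ty A_2,\ \ty E_6&\\
\ty E_7&3\ty A_1,\ \ty D_4,\ \ty D_4\ty A_1,\ \ty D_5\ty A_1,\ \ty D_6,\ \ty E_7&\ty E_6&\\
\ty E_8&\ty D_4,\ \ty D_6,\ \ty D_7,\ \ty E_7,\ \ty E_8&\ty E_6,\ \ty E_8&\ty E_8
\end{array}
\]

\begin{prop}\label{prop:exc}
Every subset in this list satisfies \textup{(A)} and \textup{(B)}.
\end{prop}

\begin{proof}
\emph{Condition} (A). Let $p=2$. The types $\ty D_7$ and $\ty D_5\ty A_1$ are covered by Lemma~\ref{lem:odd}. For the others $-1\in W_I$, and no root lies in $2T_H^*$. For the components $\ty A_1$ this holds because the cocharacter $\frac12(\alpha_2^\vee+\alpha_5^\vee+\alpha_7^\vee)$ of $H$ takes the value $1$ on them. So Lemma~\ref{lem:ell} applies.

For $p=3$ let $w$ be a Coxeter element of a subsystem of full rank that is a sum of copies of $\ty A_2$. For $p=5$ use the subsystem $2\ty A_4$. Normalize the long roots to have square length $2$. For $p=3$ the map $1-w$ multiplies square lengths by $3$, and the non-zero vectors of $T_H^*$ have square length at least $1$. For $p=5$ the factor is at least $2-2\cos(2\pi/5)>1$, and the minimal square length is $2$. In both cases no root lies in $(1-w)T_H^*$.

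\emph{Condition} (B). Lemma~\ref{lem:over} covers all proper subsets for $p=2$ except $\ty D_4$ and $3\ty A_1$. Indeed, adding a vertex to any of them gives again a subset from the list. To the four remaining types we apply Lemma~\ref{lem:forced} with the following data.
\[
\begin{array}{c|c|c|c|c}
I&p&\Sigma&h&\text{image of }T^*\\ \hline
\ty D_4&2&\alpha_1,\alpha_6&8&(\Z/2)^2\\
3\ty A_1=\{\alpha_2,\alpha_5,\alpha_7\}&2&\alpha_4,\alpha_6&4&(\Z/2)^2\\
2\ty A_2&3&\alpha_4&9&\Z/3\\
\ty E_6&3&\alpha_7&27&\Z/3
\end{array}
\]
The last column is the image of $T^*$ in the weight lattice of $I$ modulo its root lattice. Each non-zero element of this image is the class of a minuscule representation of dimension $h$. This gives hypothesis (2). It also shows that the characters of $L_I$ span a subspace of $Z^*/p$ of codimension at most $2$ for $p=2$, and at most $1$ for $p=3$.

For $\alpha\in\Sigma$ there are $h$ roots in $\Phi^+_{I\cup\{\alpha\}}\setminus\Phi_I$, each containing $\alpha$ once. The element $\tau_\alpha$ acts on $Z^*$ as a reflection, moving every vector by an integer multiple of $\alpha|_Z$. For $p=3$ it follows that $\bar\alpha\neq0$, and $\tau_\alpha\bar\alpha=-\bar\alpha$. For $p=2$ the two roots of $\Sigma$ restrict to a base of type $\ty A_2$. So they are independent in $Z^*/2$, and their span contains no non-zero fixed vector. This gives hypothesis (1), and shows that the fixed subspace has codimension at least $2$ for $p=2$, and at least $1$ for $p=3$. The characters of $L_I$ are fixed, by the divisibility argument in the proof of Lemma~\ref{lem:forced}. Comparing codimensions gives hypothesis (3).
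\end{proof}

\section{Applications to classical groups}\label{sec:class}

In this section $G$ is a classical simple group and $I\ne\emptyset$ is cuspidal. We use the standard coordinates $e_1,\dots,e_n$ and write $Q$ for the root lattice. By \cite{Ti66}, after a diagram automorphism the set $I$ cuts the first $rd$ coordinates into $r$ consecutive \emph{blocks} of size $d$, each carrying a component $\ty A_{d-1}$. In type $\ty A$ we have $rd=n$. In the other types $d$ is a power of $2$ dividing $2n$, and the last $k=n-rd$ coordinates carry a subsystem $\ty B_k$, $\ty C_k$ or $\ty D_k$, with $k\ne1$ in type $\ty D$.

The group $W(I)$ contains the symmetric group $S_r$ of permutations of the blocks. We denote the operators of its simple transpositions by $\sigma_1,\dots,\sigma_{r-1}$, and put
\[
J_I'=\{f\in R_I\mid\eps\,\partial_wf=0\text{ for all }w\in S_r\}.
\]

\begin{lem}\label{lem:blocks}
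Assume \textup{(A)}, and let $d>1$ be a power of $p$. Suppose that the roots $\alpha_{id}$, $0<i<r$, are non-zero in $Z^*/p$, and that they span this space together with the $S_r$-fixed vectors. Then $R_I=C_I+J_I'$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:centre}, $\sigma_i$ acts on $\bar R$ as $(1-\tau)/\bar\alpha^{d^2}$, where $\alpha=\alpha_{id}$ and $\tau=\tau_\alpha$. The element $\bar\alpha^{d^2}$ is a top Chern class, so it lies in $\bar C$. If $\lambda^{p^j}\in\bar R$ and $p^j<d^2$, then $\lambda$ is $S_r$-fixed, as in Lemma~\ref{lem:forced}. Hence each element of $\bar R$ has the form $\bar g+\sum b_i\bar g_i$, where $g,g_i\in C_I$ and the $b_i\in\Sym(Z^*/p)$ are $S_r$-invariants without constant term. The operators are linear over the $b_i$, so $\eps\partial_w$ kills $\sum b_i\bar g_i$ for all $w\in S_r$.
\end{proof}

\subsection{Linear groups}
Let $G=SL_n/\mu_\ell$, so that $T^*=Q+\Z\ell e_1$. By Lemma~\ref{lem:cusp}(2),(3), $d$ is a power of $p$ and $p$ divides $\ell$.

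\begin{prop}\label{prop:A}
In type $\ty A$ every cuspidal subset satisfies \textup{(A)} and \textup{(B)}.
\end{prop}

\begin{proof}
Condition (A) is automatic for $d=2$. For $d>2$ choose a subgroup $V\subset\kappa$ of order $d$, and a vector $a\in\kappa^n$ whose blocks are distinct cosets of $V$. Its coordinates have sum zero, so it is a $\kappa$-linear combination of coroots and defines a point $t\in\tor$. No root vanishes at $t$. The group $V$ acts by permutations of the coordinates, transitively on each block, and $v\in V$ changes $a$ by $v(1,\dots,1)$. The vector $(1,\dots,1)$ is the reduction of $(1-n,1,\dots,1)$, whose pairing with $T^*$ is divisible by $p$. So $V$ fixes $t$, and Lemma~\ref{lem:test} applies.

The space $Z^*/p$ is spanned by the roots $\alpha_{id}$ and by the fixed vector $\ell e_1$. Each of these roots takes a value prime to $p$ on some cocharacter of $Z$. Indeed, use the cocharacter with values $1,0,-1$ on three blocks if $r\geq3$, with values $1,-1$ if $r=2\neq p$, and with values $\frac12,-\frac12$ if $r=p=2$. Since $W(I)=S_r$, Lemma~\ref{lem:blocks} gives (B).
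\end{proof}

\subsection{Orthogonal and symplectic groups: condition (A)}
By Lemma~\ref{lem:cusp}(2) we have $p=2$. Let $m=2k+1$ in type $\ty B$ and $m=2k$ in types $\ty C$ and $\ty D$. Then $d$ divides $m$. If $r\geq 1$, let $\sigma_r$ be the operator of the last vertex outside $I$, and let $I'$ be the complement of that vertex in $\Pi$. Put $\omega=\frac12(e_1+\dots+e_n)$.

Lemma~\ref{lem:cusp}(3) gives the following restrictions. The group $Sp_{2n}$ does not occur. For $SO$ and $Spin$ we have $d=1$. For $PGSp$ we have $d\ge2$ or $r=0$.

For $G=HSpin_{2n}$, where $n$ is even, we assume that $G$ is not anomalous. We may assume $n\geq6$, since $HSpin_8\simeq SO_8$. We may also assume $T^*=Q+\Z\omega$. For $k>0$ this is achieved by a diagram automorphism, and for $k=0$ the other half-spin weight is excluded by Lemma~\ref{lem:cusp}(3). The same lemma with $\lambda=\omega$ excludes $k=2,3$. So $k=0$ or $k\ge4$.

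\begin{lem}\label{lem:point}
Let $G$ be $PGO$, $PGSp$ or $HSpin$, with $r\ge1$. Let $g\ge4$ be a power of $2$ that is a multiple of $d$ and divides both $rd$ and $m$. There are a point $t\in\tor$, at which no root of $\Phi_{I'}$ vanishes, and a group $V\subset W_{I'}$ of order $g$ fixing $t$, such that:
\begin{enumerate}
\item $V$ is abelian and permutes $e_1,\dots,e_{rd}$ freely, and the blocks are the orbits of a subgroup $V_d\subset W_I$ of order $d$;
\item if $d>1$, some $v_0\in V_d$ acts by $-1$ on the last $k$ coordinates and satisfies $(e_i+v_0e_i)(t)=0$ for $i\le rd$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose an additive subgroup $V=V'\oplus\FF_2\mu\subset\kappa$ of order $g$. Choose a subgroup $V_d$ of order $d$, containing $\mu$ if $d>1$. Let $a_1,\dots,a_{rd}$ be a union of distinct $V$-cosets, ordered so that the blocks are $V_d$-cosets. Let $a_{rd+1},\dots,a_n$ be a union of $V'$-cosets lying in distinct $V$-cosets. This is possible because $g/2$ divides $k$. In particular $k$ is even. Define $t$ on $Q$ by
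\[
t\Big(\sum\lambda_ie_i\Big)=\sum\lambda_ia_i+\tfrac12\Big(\sum\lambda_i\Big)\mu .
\]
No root of $\Phi_{I'}$ vanishes at $t$.

Let $G=HSpin_{2n}$. Then $4$ divides $n$, since otherwise $n=6$, $rd=4$ and $k=2$. The sum of the elements of a $V'$-coset does not depend on the coset. It is zero if $|V'|\geq4$, and the number of cosets is even if $|V'|=2$. So $t(2\omega)=0$, and we can extend $t$ to $T^*$.

Translation by $V'$ permutes the $a_i$. These permutations fix $t|_Q$ and $\omega$, hence they fix $t$. Translation by $\mu$ splits the first $rd$ indices into pairs $\{i,j\}$, for which $(e_i+e_j)(t)=0$. We let $\mu$ act as
\[
v_0=-\prod s_{e_i+e_j},
\]
the product being taken over these pairs. This element fixes $t$, because $-1$ acts trivially on $\tor$. It swaps the members of each pair and changes the sign of the last $k$ coordinates. It lies in $W_{I'}$ since $k$ is even.
\end{proof}

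\begin{prop}\label{prop:BCDA}
In types $\ty B$, $\ty C$, $\ty D$, for $G$ not anomalous, every cuspidal subset satisfies \textup{(A)}.
\end{prop}

\begin{proof}
If $r\geq1$ and $d\ge4$, apply Lemma~\ref{lem:point} with $g=d$. The group $V$ is then elliptic on all components of $I$. Otherwise the blocks contribute only components $\ty A_1$, at which (A) is automatic. By Lemma~\ref{lem:ell} it remains to treat a component $\ty D_k$ with $k$ odd.

For $G=SO$ all even sign changes act trivially on $\tor$. For $G=PGO$ they act trivially on the hyperplane where the element $\nu=2e_1\in Q$ vanishes. No root vanishes identically on these spaces, so Lemma~\ref{lem:test} applies. For $G=Spin$ or $HSpin$ we have $d=1$ and $H=Spin_{2k}$. Then $k\ge7$ by Lemma~\ref{lem:cusp}(3),(4), and Lemma~\ref{lem:odd} applies.
\end{proof}

\subsection{Orthogonal and symplectic groups: condition (B)}
We may assume $r\ge1$. We write $\xi_i$ for the restriction to $Z$ of a coordinate in the $i$-th block, and $c_j$ for the elementary symmetric functions.

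\

\paragraph{\it $SO$-case.}
The $\xi_i$ form a basis of $Z^*$ and come from characters of $L_I$. All vertices are tame and $\bar R=\bar C$, so (B) holds by Lemma~\ref{lem:centre}.

\

\paragraph{\it $Spin$-case.}
The following computation is a version modulo $2$ of those in \cite{BW,DKM,KM}. Write $y$ for the last $k$ coordinates. Since $r\geq1$, we have $S/2=\FF_2[e_2,\dots,e_n,\omega]$. The sign changes in $W_I$ fix the $e_i$ modulo $2$. They translate $\omega$ by the elements of an $\FF_2$-space of linear forms in $y$, of order $h=2^k$ in type $\ty B$ and $h=2^{k-1}$ in type $\ty D$. So their invariants are the polynomials in $e_2,\dots,e_n$ and in the product $\check\omega$ of these translates. This product is the top Chern class of the spin or half-spin representation of $L_I$ with highest weight $\omega$. Taking the permutations of $y$ into account, we get
\begin{equation}\label{eq:spin}
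R_I\subset\Z_2[e_1,\dots,e_r,\ c_1(y),\dots,c_k(y),\ \check\omega]+2S .
\end{equation}

Let $\mathfrak q\subset S$ be the ideal generated by $2$ and the $c_j(e_1,\dots,e_n)$, $j\geq1$. Modulo $2$ these generators are $W$-invariant and killed by all $\partial_\alpha$. So $\mathfrak q$ is stable under $D$, and $\mathfrak q\cap R_I\subset J_I$. Modulo $\mathfrak q$ each $c_j(y)$ is a polynomial in $e_1,\dots,e_r$. These and $\check\omega$ lie in $C_I$, so (B) follows from \eqref{eq:spin}.

\

\paragraph{\it Two special cases for $HSpin$.}
If $d=r=1$, then (B) follows from Lemma~\ref{lem:over}, as $\Pi$ satisfies (A) by Lemma~\ref{lem:ell}.

Let $d=2$ and $m=0$, so that $r\ge3$. We apply Lemma~\ref{lem:forced} with $h=4$ and $\Sigma=\{\alpha_2,\alpha_4,\dots,\alpha_{n-2}\}$. The lattice $Z^*$ is spanned by the $\xi_i\pm\xi_j$, $i\ne j$, and by $\sum\xi_i$. The former are non-zero modulo $2$ and are central characters of representations of dimension $4$. The latter comes from the character $\omega$ of $L_I$. A vector fixed by $S_r$ modulo $2$ has all coordinates of the same parity. So it is a combination of the $2\xi_i$ and $\sum\xi_i$, which come from characters of $L_I$. Hence (B) holds.

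We exclude these two cases from now on, and $G$ is $PGO$, $PGSp$ or $HSpin$.

\

\paragraph{\it Reduction to permutations of the blocks.}

\begin{lem}\label{lem:reduce}
If $d\ge2$, then $J_I=J_I'$.
\end{lem}

\begin{proof}
It is enough to find a subgroup $\mathfrak i\subset R_I$ that is killed by $\eps$, is stable under $\sigma_1,\dots,\sigma_{r-1}$, and contains $\sigma_rR_I$. Recall that $\sigma_r$ is the push-forward along a variety of isotropic subspaces of dimension $d$ in the last $d+k$ coordinates.

For $PGO$ let $\mathfrak i$ be the intersection of $R_I$ with the ideal $(2,\nu)$ of $S$, where $\nu=2e_1$. This ideal is stable under $D$. The even sign changes of the last $d+k$ coordinates fix the hyperplane $\nu=0$ pointwise, and they fix no coset in the sum defining $\sigma_r$. By \eqref{eq:orbit}, $\sigma_rf$ vanishes at a general point of this hyperplane. So $\sigma_rf\in\mathfrak i$.

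For $PGSp$ and $HSpin$ let $\mathcal A$ be the set of points $t\in\tor$ such that:
\begin{itemize}
\item[(i)] $(e_i-e_j)(t)\ne0$ for $i<j\le rd$;
\item[(ii)] $t$ is fixed by a $2$-subgroup of $W_I$ that is transitive on each block;
\item[(iii)] each block splits into pairs $\{i,j\}$ with $(e_i+e_j)(t)=0$.
\end{itemize}
This set is stable under $S_r$ and under scaling. Note that $k$ is even for $HSpin$, that $2e_i\notin2T^*$, and that $2T^*\subset2\Z^n+\Z(1,\dots,1)$, where the last summand is needed only for $HSpin$.

The set $\mathcal A$ is not empty. For $d\ge4$ use Lemma~\ref{lem:point} with $g=d$. For $d=2$ take a general point satisfying (iii). It is fixed by $-\prod s_{e_i+e_j}\in W_I$. It satisfies (i), because by the remarks just made no root $e_i-e_j$ in (i) is congruent modulo $2T^*$ to a sum of roots from (iii). Here we use that $k>0$ for $HSpin$.

Let $\mathfrak i$ consist of the elements of $R_I$ that vanish on $\mathcal A$. Then $\eps(\mathfrak i)=0$. For $t\in\mathcal A$ and $i<r$, formula \eqref{eq:orbit} expresses $(\sigma_if)(t)$ through the values of $f$ at $t$ and at the point obtained by swapping two blocks. So $\mathfrak i$ is stable under $\sigma_i$.

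Finally, given $t\in\mathcal A$, let $\tor'\ni t$ be the subspace defined by the equations (iii) for the first $r-1$ blocks. The involution $-\prod s_{e_i+e_j}$, taken over these pairs, acts trivially on $\tor'$. It lies in the Weyl group that defines $\sigma_r$, and it changes the sign of the last $d+k$ coordinates, so it fixes no coset. No root supported on these coordinates vanishes identically on $\tor'$. Indeed, comparing parities shows that this could happen only for $HSpin$ with $d+k=2$, which is excluded. By \eqref{eq:orbit}, $\sigma_rf$ vanishes on $\tor'$. So $\sigma_rf\in\mathfrak i$.
\end{proof}

Suppose that $m=0$. Then $d\geq2$, and $Z^*$ consists of the integer combinations of the $\xi_i$ with even sum. Modulo $2$ it is spanned by the non-zero vectors $\xi_i-\xi_{i+1}$ and by the fixed vector $2\xi_1$. So (B) follows from Lemmas~\ref{lem:blocks} and~\ref{lem:reduce}.

\

\paragraph{\it The case $m>0$.}
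Now $Z^*=\bigoplus\Z\xi_i$, except for $HSpin$ with $d=1$, where $\omega|_Z=\frac12\sum\xi_i$ has to be added. Put $Y_i=\xi_i^{d^2}$ and $\theta=\sum\xi_i$, and define a subring of $\Sym(Z^*/2)$ by
\[
\mathcal B=\begin{cases}
\FF_2[Y_1,\dots,Y_r,\theta]&\text{if }d\ge2,\\
\FF_2[Y_1,\dots,Y_r]&\text{if }d=1,\ G=PGO,\\
\FF_2[Y_1,\dots,Y_r,\bar\omega^h]&\text{if }d=1,\ G=HSpin,\ h=2^{k-1}.
\end{cases}
\]
Then $\bar R\subset\mathcal B$. In the first case, $\lambda^{2^j}\in\bar R$ with $2^j<d^2$ forces $\lambda$ to be $S_r$-fixed, hence a multiple of $\theta$. The third case follows from \eqref{eq:spin}, because the lattice of $HSpin$ is contained in that of $Spin$ and has the same restriction to $Z$.

By Lemma~\ref{lem:centre}, the operators $\sigma_1,\dots,\sigma_{r-1}$ act on $\mathcal B$ as the usual divided differences in the variables $Y_i$. For $d=1$ the last vertex is tame too. The operator $\sigma_r=(1-\tau)/\xi_r^m$ is linear over $\FF_2[Y]$ and preserves $\mathcal B$, since $\tau\bar\omega^h=\bar\omega^h+\xi_r^h$ and $h\ge m$. Let $\mathfrak b\subset\mathcal B$ be the ideal generated by the $c_j(Y)$, $j\geq 1$, together with $\theta$ if $d\geq2$. It is stable under all these operators. In view of Lemma~\ref{lem:reduce}, condition (B) follows from the next lemma.

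\begin{lem}\label{lem:last}
We have $\bar R\subset\bar C+\mathfrak b$.
\end{lem}

\begin{proof}
Let $q$ be the largest power of $2$ dividing both $r$ and $m/d$. We have $Y_i-Y_j\in\bar C$, by the representations with weights $e_a-e_b$ between two blocks. We claim that $Y_1^q\in\bar C+\mathfrak b$. If $m/dq$ is odd, then $Y_1^q$ is a Chern class of the representation of dimension $dm$ with weights $e_a\pm e_b$, where $a\le d$ and $b>rd$. If $r/q$ is odd, then $Y_1^q\equiv c_q(Y_1-Y_1,\dots,Y_r-Y_1)\bmod\mathfrak b$.

Since $\bar C+\mathfrak b$ is a ring, it is enough to consider a generator $\lambda^{2^j}$ of $\bar R$. If $2^j<d^2$, it lies in $\mathfrak b$. If $G=HSpin$, $d=1$ and $2^j\ge h$, it lies in $\bar C$. Indeed, $Z^*$ is spanned by characters of $L_I$ and by the central characters of the half-spin representations with highest weights $\omega$ and $\omega-e_1-e_n$. In the remaining cases $\lambda$ is a sum of some $\xi_i$, and $2^j=d^2q'$ for a power $q'$ of $2$. Modulo $\bar C$ the generator is then $0$ or $Y_1^{q'}$. We are done if $q'\ge q$, or if the degree $d^2q'$ is $1$.

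So assume that $Y_1^{q'}\in\bar R$ with $q'<q$ and $d^2q'>1$. We derive a contradiction by estimating the rank of the matrix
\[
\big(\eps\,\partial_wf\big)_{w\in S_r,\ f\in R_I}.
\]
The functionals $\eps\partial_w$ form a basis of the dual of the coinvariant algebra of $S_r$ in the variables $Y_i$, which has dimension $r!$. This algebra is generated by $q'$ elements as a module over the subalgebra generated by $Y_1^{q'}$ and the $Y_i-Y_j$. So the rank is at least $r!/q'$.

On the other hand, $g=dq\geq 4$. Take $t$ and $V$ from Lemma~\ref{lem:point}. Applying \eqref{eq:orbit} repeatedly, with the conjugates of $V_d$, we find that each functional $f\mapsto(\partial_wf)(t)$, $w\in S_r$, is a linear combination of the evaluations at the points $ut$, $u\in S_r$. The group $V$ fixes $t$ and permutes the blocks through a subgroup of $S_r$ of order $q$. So these points lie in at most $r!/q$ orbits of $W_I$, and the matrix $\big((\partial_wf)(t)\big)$ has rank at most $r!/q$.

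For homogeneous elements $f$, every minor of the matrix $(\partial_wf)$ is a homogeneous polynomial. If it is not killed by $\eps$, it is a constant, and so it does not vanish at $t$. Hence $r!/q'\le r!/q$, a contradiction.
\end{proof}

We have proved:

\begin{prop}\label{prop:BCD}
In types $\ty B$, $\ty C$, $\ty D$ every cuspidal subset satisfies \textup{(A)} and \textup{(B)}, unless $p=2$ and $G$ is anomalous.
\end{prop}

\section{The anomalous half-spin groups}\label{sec:anom}

In this section we show that (B) fails for the anomalous groups, and we assemble the main theorem. Let $p=2$ and $G=HSpin_{2n}$, with $n\equiv2\bmod4$ and $n\geq10$. Let $I=\{\alpha_5,\dots,\alpha_n\}$, of type $\ty D_k$ with $k=n-4$. As $k\geq6$ is even, $I$ satisfies (A) by Lemma~\ref{lem:ell}.

\begin{prop}\label{prop:fail}
The subset $I$ does not satisfy \textup{(B)}.
\end{prop}

\begin{proof}
We view elements of degree $2$ in $S$ as quadratic forms on the cocharacter lattice. This lattice consists of the vectors $u$ in $\Z^n\cup(\Z+\frac12)^n$ whose coordinates have even sum. Put $\delta=\alpha_1^\vee+\alpha_3^\vee=(1,-1,1,-1,0,\dots,0)$.

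\emph{Quadratic forms in $J_I$ are even on $\delta$.} For a form $f$ with polar form $b_f$ one has
\[
\partial_\alpha\partial_\beta f=b_f(\alpha^\vee,\beta^\vee)-\langle\beta,\alpha^\vee\rangle f(\beta^\vee).
\]
Writing $\partial_i$ for $\partial_{\alpha_i}$, we get
\[
f(\delta)\equiv(\partial_1\partial_2+\partial_2\partial_1+\partial_2\partial_3+\partial_3\partial_2+\partial_1\partial_3)f\bmod2 .
\]
The five operators are of the form $\partial_w$ with $w\in W(I)$, which proves the assertion.

\emph{Quadratic forms in $C_I$ are even on $\delta$.} The group $\CH^2_{L_I}(\pt)$ is generated by second Chern classes of virtual representations. This follows from the Riemann--Roch theorem without denominators; see \cite[\S3]{To}. The representation ring of $L_I$ is spanned by the orbit sums of weights $\lambda$. Since $W_I$ fixes $\delta$, the Chern polynomial of such an orbit sum, evaluated at $\delta$, is $(1+\lambda(\delta)x)^{|W_I\lambda|}$. It is enough to show that $4$ divides $|W_I\lambda|$ when $\lambda(\delta)$ is odd.

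If $\lambda$ is half-integral, its last $k$ coordinates are non-zero. If $\lambda$ is integral, then $\lambda\in Q$, so its last $k$ coordinates have odd sum and are not all zero. If at least two of them are non-zero, the even sign changes have orbits of size divisible by $4$ on $W_I\lambda$. If exactly one is non-zero, then $|W_I\lambda|=2k$, which is divisible by $4$.

\emph{An invariant that is odd on $\delta$.} Put
\[
f(u)=\frac12\sum_{i=1}^nu_i^2-\frac n2\,u_1^2 .
\]
This form is $W_I$-invariant. It takes integer values on integer vectors with even sum. For $u_i=a_i+\frac12$ its value is $\sum_i\binom{a_i+1}2-\frac n2(a_1^2+a_1)$, again an integer. So $f\in R_I$. But $f(\delta)=2-n/2$ is odd, and therefore $f\notin C_I+J_I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) follows from Theorem~\ref{thm:crit} and Propositions~\ref{prop:exc}, \ref{prop:A} and~\ref{prop:BCD}. Part (3) follows from Proposition~\ref{prop:fail} and the last assertion of Theorem~\ref{thm:crit}.

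For (2) take integer coefficients. Choose $g\in S=C_\emptyset$ such that $\partial_{w_I}g$ is a non-zero integer. Then $(\partial_{w_I}g)f=\partial_{w_I}(gf)\in C_I$ for all $f\in R_I$. By Lemma~\ref{lem:mackey}, the degree $0$ part $A'$ of $\Cc(I,I)$ therefore has finite index in the degree $0$ part $A$ of $\Ee(I,I)$. By Theorem~\ref{thm:crit}, a complete system of orthogonal idempotents in $A$ is conjugate into $A'\otimes\Z_p$ for every $p$. Lemma~\ref{lem:glue} and Proposition~\ref{prop:motives} finish the proof.
\end{proof}

\begin{cor}\label{cor:prod}
Parts \textup{(1)} and \textup{(2)} of Theorem~\ref{thm:main} hold for direct products of simple groups that are not anomalous. In particular, they hold for all split simply connected and all split adjoint semisimple groups. For these groups, the ranks, shifts and multiplicities in the complete $p$-adic decomposition of $[E/P]$ do not depend on the base field.
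\end{cor}

\begin{proof}
For a product, $R_I=R_{I_1}\otimes R_{I_2}$ and $C_I\supset C_{I_1}\otimes C_{I_2}$, and the operators act on the factors separately. If $I$ is cuspidal, so are $I_1$ and $I_2$, and conditions (A) and (B) pass from them to $I$. The parabolic modules depend only on the root datum.
\end{proof}

\appendix

\section{Idempotents with integer coefficients}

This appendix contains the approximation argument used in part (2) of Theorem~\ref{thm:main}.

\begin{lem}\label{lem:glue}
Let $A$ be a ring that is finitely generated as an abelian group, and let $A'$ be a subring of finite index. Let $\pi_1,\dots,\pi_s$ be a complete system of orthogonal idempotents in $A$. If for every $p$ this system is conjugate in $A\otimes\Z_p$ to a system in $A'\otimes\Z_p$, then it is conjugate in $A$ to a system in $A'$.
\end{lem}

\begin{proof}
Choose $N\geq1$ with $NA\subset A'$. By the Chinese remainder theorem there is a unit $u$ of $A/NA$ such that $u\pi_iu^{-1}\in A'/NA$ for all $i$. Call a unit \emph{elementary} if it is a product of elements $1+\pi_ix\pi_j$ with $i\ne j$. Elementary units lift to $A$, and they are normalized by the units that commute with all $\pi_i$.

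Put $\pi=\pi_1$. We have
\[
(\pi u\pi)(\pi u^{-1}\pi)+\pi u(1-\pi)u^{-1}\pi=\pi .
\]
A finite ring has stable rank one. So for some $y$ in $\pi(A/NA)\pi$ the element $\pi u\pi+\pi u(1-\pi)u^{-1}y$ is invertible in that ring. Thus, after multiplying $u$ on the right by the elementary unit $1+(1-\pi)u^{-1}y$, its upper left entry becomes invertible. We can then clear the rest of the first row and column by elementary units.

By induction $u=u_1u_2$, where $u_1$ is elementary and $u_2$ commutes with all $\pi_i$. A lift of $u_1$ to a unit of $A$ conjugates each $\pi_i$ into $A'+NA=A'$.
\end{proof}

\end{document}
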